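# Supercyclidic nets from parallel nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supercyclidic net is a Q-net in $\mathbb{RP}^3$ whose faces are spanned by supercyclide patches that join with common tangent cones. Bobenko, Huhnen-Venedey and Rörig proved that Q-nets extend to supercyclidic nets and that the extension obeys a multidimensionally consistent 3D system. We give a short proof by linear algebra that treats all lattice dimensions at once. The homogeneous Bézier points of all boundary arcs are read off from nets parallel to the given Q-net. The only closing condition left to check is that three planes meet in a point.

## 1. Introduction

Nets of planar quadrilaterals, or *Q-nets*, are the discrete counterpart of conjugate parametrizations. They exist on lattices of every dimension, and this consistency is what makes them integrable [3, 6]. One may ask whether the consistency survives when the flat faces are replaced by curved patches that fit together tangentially.

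Bobenko, Huhnen-Venedey and Rörig [1] showed that it does for patches of *supercyclides*. Their main result, for data in general position, has three parts. A Q-net in $\mathbb{RP}^3$ extends to a *supercyclidic net*. The three patches at a corner of a cube determine the other three [1, Thm. 31]. This 3D system preserves the tangential joins and is consistent in every dimension [1, Thm. 35].

This article derives all three parts from one linear construction, with explicit conditions of general position. It is organized as follows:

- Section 2 proves two elementary facts about parallel nets.
- Section 3 characterizes the boundary of a single patch.
- Section 4 constructs supercyclidic nets of any dimension from data on the coordinate axes (Theorem 10).
- Section 5 deduces the 3D system and its consistency (Theorem 11), which completes the proof.
- Section 6 is a supplement that recovers the projective reflections of [1].

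**The original proof.** In [1] the tangents at the vertices are handled by a theory of fundamental line systems, whose consistency is proved by lifting to $\mathbb{RP}^4$. The boundary arcs need a second argument. It uses the fundamental theorem of projective geometry to decide when four central projections close up around a cube. A concurrency property of focal planes then links the two arguments. Here the tangents and the arcs come from the same linear equation, and none of these three steps is needed.

**Related work.** Parallel nets, also called Combescure transforms, and their relation to line congruences are well known [3, 7, 8, 9], and Lemma 3 belongs to that theory. The incidence expressed by Lemma 5 occurs in the proof of [7, Prop. 2.3]. The normal form of a supercyclide goes back to Degen [4, 5]. Bobenko, Pottmann and Rörig [2, Sect. 5] used it to fill quadrilaterals and to extend two-dimensional Q-nets, and we follow them in Proposition 8. The Cauchy data and the uniqueness argument are those of [1], where Bézier arcs also appear in a computer implementation. We include proofs of these ingredients.

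The new step is to obtain all three control points of each arc, *together with their weights*, from parallel nets. This makes the arcs close up automatically.

## 2. Q-nets and parallel nets

**Notation.** A *box* $\Omega\subset\mathbb Z^m$, $m\ge2$, is a product of intervals of integers, each with at least two elements. The main examples are $\mathbb Z^m$ and $\{0,1\}^m$. *Faces* and *cubes* are its elementary cells of dimensions 2 and 3. Lower indices denote shifts, as in $x_i(z)=x(z+e_i)$, and upper indices denote directions. Statements about a cell apply at any of its corners, after reversing lattice directions. We write $\vee$ for the projective span.

**Definition 1 (Q-net).** A *Q-net* is a map $x:\Omega\to\mathbb{RP}^3$ with planar faces. It is *non-degenerate* if no three vertices of a face are collinear and no cube lies in a plane.

Let $x$ be non-degenerate. The three edges at a vertex of a cube are not coplanar, since their plane would contain three faces and then the whole cube. On each face the *Laplace point*
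$$y^{i,j}=(x\vee x_j)\cap(x_i\vee x_{ij})\tag{1}$$
lies on neither of the lines $x\vee x_i$ and $x_j\vee x_{ij}$.

Choose a plane at infinity that misses the countably many vertices, and let $X\in\mathbb R^3\times\{1\}$ be the lift of $x$. We identify $\mathbb R^3$ with $\mathbb R^3\times\{0\}\subset\mathbb R^4$.

**Definition 2 (Parallel net).** A map $N:\Omega\to\mathbb R^3$ is a *parallel net* of $x$ if on every edge
$$N_i-N=\rho^i\,(X_i-X)\tag{2}$$
for some real number $\rho^i$, which depends on the edge and may be zero.

Parallel nets form a vector space that contains the constant maps.

**Lemma 3 (Construction of parallel nets).** *Every solution of (2) on the $m$ coordinate lines through a point of $\Omega$ extends to a unique parallel net.*

*Proof.* On a face, $N_{ij}$ must lie on the line through $N_i$ with direction $X_{ij}-X_i$ and on the line through $N_j$ with direction $X_{ij}-X_j$. These lines are not parallel, and both lie in the plane through $N$ parallel to the face. So they determine $N_{ij}$.

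On a cube, let $N_{ij},N_{ik},N_{jk}$ be obtained in this way. Draw the plane through $N_i$ parallel to the face $(x_i,x_{ij},x_{ijk},x_{ik})$, and the analogous planes through $N_j$ and $N_k$. The first two contain $N_{ij}$, so they meet in the line through $N_{ij}$ with direction $X_{ijk}-X_{ij}$. The same holds for the other two pairs. The three planes have exactly one common point, because the edges at $x_{ijk}$ are not coplanar. This point lies on all three lines, so the three faces at $x_{ijk}$ give the same value $N_{ijk}$.

Now take the given point as origin and use induction on $|z_1|+\dots+|z_m|$. If $z$ is off the axes, each pair of its non-zero coordinates gives a face whose other vertices are nearer to the origin, and hence a value for $N(z)$. Two pairs with a common index give the same value, by the cube argument. Therefore all pairs do, and (2) holds on all edges from $z$ towards the origin. ∎

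**Definition 4 (Focal vector).** The *focal vector* of a parallel net $N$ on the edge $(x,x_i)$ is
$$\Phi^i(N)=\rho^iX-N=\rho^iX_i-N_i\ \in\mathbb R^4.\tag{3}$$

**Lemma 5 (Focal vectors on opposite edges).** *On every face, $\Phi^i_j(N)-\Phi^i(N)$ is zero or a lift of the Laplace point $y^{i,j}$.*

*Proof.* By the first expression in (3), the difference equals
$$\rho^i_jX_j-\rho^iX-\rho^j(X_j-X)\ \in\operatorname{span}(X,X_j).$$
By the second expression it also lies in $\operatorname{span}(X_i,X_{ij})$. ∎

## 3. Supercyclides

A *conic arc* is an arc of a non-degenerate conic with two distinct end points.

**Definition 6 (Supercyclides and SC-patches).** A *supercyclide* is a surface in $\mathbb{RP}^3$ with a conjugate net of conics, along each of which it is touched by a quadratic cone. An *SC-patch* is the part of it over a parameter rectangle, bounded by four conic arcs.

By conjugacy, the rulings of each cone are the tangents to the conics of the other family. Singular points and isolated degenerate conics or cones are allowed, as they already occur on tori. Supercyclides are algebraic [4], so an open piece determines the whole surface. We identify parametrizations that differ by separate changes of the two parameters.

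**Lemma 7 (Normal form).** *The supercyclides are the non-planar surfaces*
$$f(u,v)=[P(u)+Q(v)],\qquad P=p/\alpha,\quad Q=q/\beta,\tag{4}$$
*whose general parameter curves are not straight. Here $p,q$ are $\mathbb R^4$-valued polynomials and $\alpha,\beta$ are real polynomials, all of degree at most two.*

At zeros of $\alpha$ or $\beta$ one reads (4) as $[\beta p+\alpha q]$.

*Proof.* Let $F$ lift a supercyclide near a general point, and let $G(u),H(v)$ lift the apices of its cones. Then $F,G,H$ are independent and
$$\partial_uF=aF+gG(u),\qquad \partial_vF=cF+hH(v).$$
Comparing the coefficients of $F$ in the mixed derivatives gives $\partial_va=\partial_uc$. We may therefore rescale $F$ so that $a=c=0$. Then $\partial_u\partial_vF$ is a multiple of both $G$ and $H$. So it vanishes, and $F=P(u)+Q(v)$.

The points $[P'(u)]$ lie in the planes of all $u$-conics, hence on a line. Thus $P+Q(v_0)$ stays in an affine plane of $\mathbb R^4$, which is an affine chart for the plane of the conic $v=v_0$. So $P$ is itself a conic, and $P=p/\alpha$ in a suitable parameter. The same holds for $Q$.

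Conversely, (4) is a conjugate net because $\partial_u\partial_v(P+Q)=0$. Its $u$-curves $[p+\alpha Q(v)]$ are conics, and the $v$-tangents along such a curve pass through $[Q'(v)]$. The other family behaves in the same way. ∎

We call arcs on opposite edges $(x,x_i)$ and $(x_j,x_{ij})$ *perspective* if central projection from $y^{i,j}$ maps one onto the other.

**Proposition 8 (Boundaries of SC-patches).**

(i) *The four vertices of an SC-patch lie in a plane.*

(ii) *Let $(x,x_1,x_{12},x_2)$ be a planar quadrilateral with no three vertices collinear. Join consecutive vertices by four conic arcs, none lying in its plane. These arcs bound an SC-patch if and only if opposite arcs are perspective. The patch is then unique.*

*Proof.* Take a patch in the form (4). After projective changes of $u$ and $v$, its domain is $[0,1]^2$. Neither $P$ nor $Q$ has a pole at $0$ or $1$, since a boundary arc would then be a point. Adding constants to $P$ and $Q$, we can write
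$$f=[P(u)+Q(v)-V],\qquad P(0)=Q(0)=V.\tag{5}$$
The vertices have the lifts $V$, $V_1=P(1)$, $V_2=Q(1)$ and $V_{12}=V_1+V_2-V$. This proves (i). In the situation of (ii), the vector
$$Y=V_2-V=V_{12}-V_1$$
lifts $y^{1,2}$, so the opposite arcs $[P]$ and $[P+Y]$ are perspective. By symmetry, so are the other two.

Conversely, let arcs as in (ii) be given, with opposite arcs perspective. The single linear relation among the vertices has non-zero coefficients. So the vertices have lifts with $V+V_{12}=V_1+V_2$, unique up to a common factor. Define $Y$ as above.

Let $[p(u)]$ be a quadratic parametrization of the arc from $x$ to $x_1$, and let the linear form $\lambda$ define the plane of the opposite arc. This is not the plane of the quadrilateral, so $\lambda(Y)\ne0$. In (5) we need a lift $P$ of $[p]$ with $\lambda(P+Y)=0$, and the only one is
$$P=p/\alpha,\qquad \alpha=-\lambda(p)/\lambda(Y).$$
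Since $\lambda(V+Y)=\lambda(V_1+Y)=0$, it satisfies $P(0)=V$ and $P(1)=V_1$. By perspectivity, $[P+Y]$ is the opposite arc. The curve $Q$ is determined in the same way. Hence exactly one map (5) has the given boundary, and it is an SC-patch by Lemma 7. ∎

## 4. $m$D supercyclidic nets

**Definition 9 (Supercyclidic net).** A *supercyclidic net* over a Q-net $x$ assigns to every face an SC-patch with the same vertices, subject to two conditions:

(i) All patches at an edge have the same boundary arc there.

(ii) Adjacent patches in the same two-dimensional coordinate layer have the same tangent cone, with the same rulings, along their common arc (the *TCC-condition*).

On $\{0,1\}^m$ the second condition is empty. A supercyclidic net on $\{0,1\}^3$ is called an *SC-cube*.

**Tangents at the vertices.** Write $b^i$ for the arc on the edge $(x,x_i)$. Consider the cone of an $(i,j)$-patch along $b^j$. Its rulings through $x$ and $x_j$ are the tangents to $b^i$ and $b^i_j$. If they are distinct, they determine the apex and hence the cone.

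The TCC-condition therefore implies that consecutive $i$-arcs have a common tangent $t^i$ at every vertex. Conversely, it follows from this property when $t^i\neq t^i_j$ throughout. Moreover, $t^i$ meets $t^i_j$ for every $j$: the two lines are rulings of one cone if $j\ne i$, and tangents to one conic if $j=i$.

**Cauchy data.** Let $x$ be non-degenerate and $0\in\Omega$. For each direction $i$ we prescribe:

(a) a line $t^i$ through each vertex on the $m$ coordinate axes, such that the lines at the ends of an edge meet and differ from the line of that edge;

(b) a conic arc $b^i$ on each edge of the $i$-th axis, with end tangents $t^i$ and $t^i_i$.

The two lines at an edge are coplanar with it, and neither has its direction. So a direction vector of $t^i(0)$ continues uniquely along the axes to direction vectors of the lines $t^i$ that satisfy (2). Lemma 3 extends these to a parallel net $T^i$ on $\Omega$.

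**Genericity assumption.** The Cauchy data are *generic* if no $T^i(z)$ is zero or parallel to the plane of a face at $x(z)$. The vector $T^i(z)$ depends linearly on the values on the axes, and constant nets show that it can take any value. So the assumption excludes at most countably many hyperplanes in the space of these values.

**Theorem 10 (Extension of Q-nets).** *Every non-degenerate Q-net $x:\Omega\to\mathbb{RP}^3$ extends to a supercyclidic net. More precisely, generic Cauchy data exist, and each choice of them belongs to exactly one supercyclidic net over $x$.*

*Proof.* To obtain generic data, take constant vectors $T^i$ parallel to no face, and the arcs $[(1-u)^2X+u(1-u)T^i+u^2X_i]$ on the axes. Now let any generic data be given, and put $t^i=x\vee[T^i]$ at every vertex.

*Existence.* Fix an edge $e$ of the $i$-th axis, and let
$$S=\{z\in\Omega : z_i\in\{n,n+1\}\}$$
be the two-layer box that contains it. Lemma 3 gives a parallel net $L$ on $S$ that vanishes on the lower layer and has $\rho^i=1$ on $e$. Indeed, prescribe zero on the coordinate lines of that layer through the lower end of $e$, and use uniqueness within the layer. Likewise there is a parallel net $U$ that vanishes on the upper layer and has $\rho^i=1$ on $e$. On every $i$-edge of $S$ put
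$$A=\Phi^i(L),\qquad C=\Phi^i(T^i),\qquad B=\Phi^i(U).$$

By (3), $A$ is a multiple of $X$ and $B$ is a multiple of $X_i$. Both are non-zero on $e$. If one of them vanished on an edge but not on the opposite edge of a face, Lemma 5 would make a vertex of that face a Laplace point. So they vanish nowhere. Again by (3), $[C]$ lies on both $t^i$ and $t^i_i$, and $A,C,B$ are independent by genericity.

For non-zero constants $\mu,\nu$, the curve
$$b^i(u)=\big[\mu(1-u)^2A+u(1-u)\,C+\nu u^2B\big],\qquad 0\le u\le1,\tag{6}$$
is therefore a conic arc from $x$ to $x_i$ with end tangents $t^i$ and $t^i_i$. Every such arc has this form, because the Bézier coefficients of a quadratic parametrization lift the two end points and the intersection of the end tangents. Choose $\mu,\nu$ so that (6) is the prescribed arc on $e$, and *use the same constants on all $i$-edges of $S$*.

By Lemma 5, the vectors in (6) on opposite edges of a face differ, for each $u$, by a multiple of a lift of the Laplace point. Hence opposite arcs are perspective.

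Doing this for all $i$ and $e$ puts exactly one arc on each edge of $\Omega$. By genericity no arc lies in the plane of an adjacent face, so Proposition 8 fills every face with an SC-patch. Consecutive $i$-arcs share the tangent $t^i$. Also $t^i\neq t^i_j$, since $t^i$ is not the line of an edge. So the TCC-condition holds.

*Uniqueness.* Consider any supercyclidic net over $x$ with the given data. Suppose that its $i$-tangents at the vertices $x_j,x_k$ of a face are $t^i_j,t^i_k$, where $j$ or $k$ may equal $i$. Its $i$-tangent at $x_{jk}$ meets both lines, and so does $t^i_{jk}$. Hence both lie in
$$(x_{jk}\vee t^i_j)\cap(x_{jk}\vee t^i_k).\tag{7}$$
By genericity these are two planes that cut the plane of the face in different edges, so (7) is a line. By induction from the axes, the tangents of the net are the lines $t^i$.

This fixes the plane $t^i\vee t^i_i$ of every arc, and it is not the plane of an adjacent face. By Proposition 8, all arcs arise from those on the axes by successive central projections onto these planes, and they determine the patches. ∎

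## 5. The supercyclidic 3D system

**Initial patches.** Prescribe a two-dimensional supercyclidic net on each coordinate plane through $0$, with common vertices and arcs along the axes. These *initial patches* contain Cauchy data: the arcs on the axes are given, and for $j\ne i$ the tangents $t^i$ along the $i$-th and $j$-th axes are read from the $(i,j)$-plane.

We call the initial patches *generic* if their vertices extend to a non-degenerate Q-net $x$ on $\Omega$ and their Cauchy data are generic for $x$. The net $x$ is then unique, since each further vertex is the intersection of three planes.

The first condition concerns the vertices alone. As in [1], it is supplied by the theorem of Doliwa and Santini [6]: two-dimensional Q-nets in general position on the coordinate planes, agreeing on the axes, extend to an $m$-dimensional Q-net. For a single cube this only says that three planes meet in a point.

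**Theorem 11 (3D system and multidimensional consistency).**

(i) *Three generic SC-patches that have a common vertex and pairwise share a boundary arc are faces of exactly one SC-cube.*

(ii) *For every $m\ge3$, generic initial patches extend to exactly one supercyclidic net on $\Omega$. Propagating them cube by cube according to (i) yields this net, in whatever order the cubes are completed. In particular, the TCC-condition passes from the coordinate planes to all parallel layers, and the 3D system is multidimensionally consistent both with and without this condition.*

*Proof.* Let generic initial patches be given. Any extension has planar faces by Proposition 8(i), so it is a net over $x$, and it has the given Cauchy data. By Theorem 10 there is exactly one such net. It restricts to the prescribed net on each coordinate plane, by the uniqueness in Theorem 10 for $m=2$. This proves the first assertion of (ii), and the case $\Omega=\{0,1\}^3$ is (i).

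The nets $T^i$ restrict to parallel nets on every cube, so the three patches at any corner of any cube are generic. By (i), the 3D system applied to them returns the other three patches of the same net. Inductively, every step of every propagation reproduces this net. Taking $\Omega=\{0,1\}^m$, where the TCC-condition is empty, gives the consistency of the system without that condition. ∎

**Remark 12.** For faces containing the direction $i$, our condition on $T^i$ is the assumption in [1] that the planes of the arcs avoid the Laplace points. For the other faces it ensures that (7) is a line, as is also required in [1, Lemma 17].

In addition, [1] considers only quartic supercyclides with skew characteristic lines. Our proof does not need this restriction, but almost all data satisfy it. Indeed, each patch depends rationally on the nets $T^i$ and the constants in (6). By Lemma 3 these can be chosen to produce any patch as in Proposition 8(ii) on a given face. So each face excludes only a proper algebraic subset of the data.

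## 6. Frames via projective reflections

Lemma 3 also yields the propagation of tangents by reflections [1, Thm. 43]. Section 2 holds unchanged in $\mathbb{RP}^d$, $d\ge3$, because a cube spans only a 3-space.

A *reflection on the edge* $(x,x_i)$ is a projective involution that exchanges $x$ and $x_i$ and fixes a hyperplane $\pi$ pointwise. It is determined by its mirror $\pi$, which can be any hyperplane missing both points. It maps a line $l\ni x$ to $x_i\vee(l\cap\pi)$.

**Proposition 13 (Propagation of reflections).** *Let $x$ be a non-degenerate Q-net in $\mathbb{RP}^d$. Generic reflections on the edges of the coordinate axes extend uniquely to all edges in such a way that, on every face, the two compositions leading from $x$ to $x_{ij}$ agree on all lines through $x$.*

*Proof.* The hyperplanes missing $x$ are the sets $\{\rho(v)X-v : v\in\mathbb R^d\}$, where $\rho$ is a linear form. Such a hyperplane also misses $x_i$ exactly when the map
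$$v\mapsto v+\rho(v)(X_i-X)\tag{8}$$
is invertible. By (3), the reflection then acts on the directions of lines through $x$ by (8).

Transport each $v$ from the origin along the axes by these maps, and extend it by Lemma 3 to a parallel net $M(z)v$, which is linear in $v$. Each $\det M(z)$ is a polynomial in the initial forms $\rho$ and equals $1$ when they vanish. So all $M(z)$ are invertible for generic data. On every edge, $M_iM^{-1}$ then has the form (8) and defines a reflection. On a face, both compositions act as $M_{ij}M^{-1}$.

For uniqueness, (7) determines the common image of a general line through $x$ from its images at $x_i$ and $x_j$. The points where it meets these two images lie on the two new mirrors, and they span them as the line varies. ∎
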